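# Every continuum in the interior of a rotation set is the rotation set of a minimal set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a torus homeomorphism isotopic to the identity. We prove that every continuum in the interior of its rotation set is the rotation set of a minimal set of $f$, as conjectured by Jäger, Passeggi and Štimac. There are continuum many such minimal sets. They can be chosen so that every point of the continuum is the rotation vector of an ergodic measure, and so that all their invariant measures have entropy bounded away from zero. The same holds on closed orientable surfaces of higher genus, for continua in the interior of the ergodic rotation set.

## 1. Introduction

### Notation

A *continuum* is a nonempty compact connected set. All measures are Borel probability measures. For a function $\phi$ on a dynamical system $(Y,T)$ we write $\phi^{(n)}=\sum_{i=0}^{n-1}\phi\circ T^i$.

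Let $S$ be a closed connected orientable surface of genus at least one. Give $H=H_1(S;\mathbb R)\cong\mathbb R^d$ a Euclidean norm. Let $\pi:\hat S\to S$ be the universal abelian cover, and write the action of its deck group $\Lambda=H_1(S;\mathbb Z)$ as $z\mapsto z+w$. Fix a continuous map $J:\hat S\to H$ with $J(z+w)=J(z)+w$. Such a map is obtained by integrating closed one-forms.

Let $f$ be a homeomorphism of $S$ isotopic to the identity. Lifting an isotopy gives a lift $F:\hat S\to\hat S$ that commutes with $\Lambda$. Its *displacement* is the continuous function
$$D:S\to H,\qquad D(\pi z)=J(Fz)-J(z).$$
On the torus we take $\hat S=H=\mathbb R^2$ and $J=\mathrm{id}$, so that $D^{(n)}(\pi z)=F^n(z)-z$.

For a compact invariant set $M$, define
$$\rho_M(F)=\Big\{\lim_{i\to\infty} D^{(n_i)}(x_i)/n_i\ :\ x_i\in M,\ n_i\to\infty\Big\},$$
$$\rho^{\rm erg}_M(F)=\Big\{\int D\,d\mu\ :\ \mu\text{ ergodic},\ \mu(M)=1\Big\}.$$
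We omit the subscript when $M=S$. By the ergodic theorem, $\rho^{\rm erg}_M(F)\subset\rho_M(F)$.

### Previous results

On the torus, the following is known.

- The set $\rho(F)$ is compact and convex (Misiurewicz–Ziemian [MZ1]). Each rational point of its interior is the rotation vector of a periodic orbit (Franks [Fr]).
- For each $v\in\operatorname{int}\rho(F)$ there is a minimal set $M$ with $\rho_M(F)=\{v\}$ [MZ2]. In particular $\operatorname{int}\rho(F)=\operatorname{int}\rho^{\rm erg}(F)$.
- Each continuum in $\operatorname{int}\rho(F)$ is the set of limit points of $D^{(n)}(x)/n$ for some point $x$ (Llibre–MacKay [LM]). This gives neither minimality nor control of the rotation set of the orbit closure.
- The rotation set of a minimal set is a continuum, and it can be a nondegenerate segment (Passeggi [Pa]).
- Jäger, Passeggi and Štimac [JPS] constructed minimal sets whose rotation sets are segments in various directions, separate the plane, or have interior. Their result holds for an open dense subset of the homeomorphisms with $\operatorname{int}\rho(F)\ne\emptyset$. They conjectured that, for *every* such homeomorphism, *every* continuum in $\operatorname{int}\rho(F)$ is the rotation set of a minimal set [JPS, Conjecture 1.3].

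In higher genus, Addas-Zanata and de Paula Jacoia [AJ] realised single interior vectors by compact invariant sets, assuming a fully essential system of curves. García-Sassi, Guihéneuf and Lessa [GGL] described the structure of $\rho^{\rm erg}(F)$.

### New results

Put
$$U=\operatorname{int}\rho^{\rm erg}(F).$$
On the torus, $U=\operatorname{int}\rho(F)$.

**Theorem A.** *Let $f$ be any homeomorphism of $S$ isotopic to the identity, and let $K\subset U$ be compact. There is $h>0$ such that, for every continuum $C\subset K$, there are continuum many minimal sets $M$ of $f$ with the following properties.*

1. *$\rho_M(F)=C$. Moreover, the sets $\frac1nD^{(n)}(M)$ converge to $C$ in the Hausdorff metric.*
2. *$\rho^{\rm erg}_M(F)=C$.*
3. *Every invariant measure on $M$ has entropy at least $h$.*

For the torus, the first assertion of (1) is the conjecture of [JPS]. No larger open set can replace $U$, since $\rho_M(F)=\{v\}$ implies $v\in\rho^{\rm erg}(F)$. Combining Theorem A with known restrictions gives a classification.

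**Corollary B.** *Let $S=\mathbb T^2$ and $\operatorname{int}\rho(F)\neq\emptyset$. Let $C\subset\mathbb R^2$ be any set other than a point or segment contained in $\partial\rho(F)$. Then $C$ is the rotation set of a minimal set of $f$ if and only if $C$ is a continuum contained in $\operatorname{int}\rho(F)$.*

Section 5 shows that the excluded case cannot be decided from $\rho(F)$ alone.

The proof has two independent parts. The main new ingredient is the following statement, which does not involve surfaces.

**Theorem C.** *Let $C\subset\mathbb R^d$ be a continuum and $\delta>0$. There are a minimal homeomorphism $T$ of a compact metric space $Y$ and a continuous function $\phi:Y\to\mathbb R^d$ such that:*

1. *$\operatorname{dist}(\phi(y),C)\le\delta$ for all $y\in Y$;*
2. *$\frac1m\phi^{(m)}(Y)\to C$ in the Hausdorff metric;*
3. *every $c\in C$ equals $\int\phi\,d\nu$ for some ergodic measure $\nu$.*

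The second part transfers this model to $f$.

**Proposition D.** *For every nonempty compact $K\subset U$ there is $R>0$ with the following property. For every sequence $(v_i)_{i\ge0}$ in $K$ there is $x\in S$ such that*
$$\Big|D^{(n)}(x)-\sum_{i=0}^{n-1}v_i\Big|\le R\qquad\text{for all }n\ge0.$$

The proof of Theorem C uses a Toeplitz-type hierarchy of blocks, as in [Wi, JPS]. The difficulty is that an average over two adjacent pieces is a convex combination, while $C$ need not be convex or even contain an arc. We overcome this by moving along fine chains in $C$ at logarithmic speed. The underlying ideas are that $\log|t|$ has bounded mean oscillation, and that averages of a map with small mean oscillation stay near its range (see Brezis–Nirenberg [BN]). The proof of Proposition D follows the pseudo-Anosov method of [LM, MZ2].

## 2. Proof of Theorem C

An *$\varepsilon$-chain* is a finite sequence in $\mathbb R^d$ whose consecutive terms are at distance at most $\varepsilon$. The *step function* of a word with letters in $\mathbb R^d$ takes these letters as its values on consecutive unit intervals.

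### 2.1. Logarithmic excursions

**Lemma 1.** *Let $b_0,\dots,b_s$ be an $\varepsilon$-chain. For $|t|<2^s$, let $j(t)$ be the least integer $j\ge0$ with $|t|<2^j$, and put $u(t)=b_{j(t)}$. Let $I\subset(-2^s,2^s)$ be a nonempty open interval and $k=\max_{t\in I}j(t)$. Then*
$$\Big|\frac1{|I|}\int_Iu(t)\,dt-b_k\Big|\le5\varepsilon.$$
*In particular, if $I$ has an endpoint at $\pm2^s$, the mean is within $5\varepsilon$ of $b_s$.*

*Proof.* On $I$ we have $|u(t)-b_k|\le\varepsilon(k-j(t))$. If $j\ge k-1$ throughout $I$, we are done.

Otherwise $k\geq2$, and $I$ contains a point with $|t|<2^{k-2}$ and a point with $|t|\ge2^{k-1}$. Hence $|I|\ge2^{k-2}$. Since
$$k-j(t)=\#\{0\le i<k:\ |t|<2^i\},$$
we obtain
$$\int_I(k-j(t))\,dt\le|I|+\sum_{i=0}^{k-2}2^{i+1}\le|I|+2^k\le5|I|.\qquad\square$$

### 2.2. Substitutions

For $n\ge0$ put $\varepsilon_n=2^{-n-1}\delta$. Choose a finite set $A_n\subset C$ such that the open balls of radius $\varepsilon_n/4$ about its points cover $C$. Since $C$ is connected, any two points of $A_n$ are joined by an $\varepsilon_n$-chain in $A_n$.

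**Lemma 2.** *For each $n$ there are an integer $q_n\ge4$ and a map $\tau_n:A_{n+1}\to A_n^{q_n}$ such that, for all $a,a'\in A_{n+1}$:*

- **(W1)** *Every element of $A_n$ occurs in the word $\tau_n(a)$.*
- **(W2)** *$\frac1{q_n}\sum_{i=1}^{q_n}|\tau_n(a)_i-a|\le\varepsilon_n$.*
- **(W3)** *If $|a-a'|\le\varepsilon_{n+1}$, then the concatenation $\tau_n(a)\tau_n(a')$ is an $\varepsilon_n$-chain, and the mean of its step function over any subinterval is within $6\varepsilon_n$ of $C$.*

*Proof.* For each $a\in A_{n+1}$ choose $p(a)\in A_n$ with $|p(a)-a|<\varepsilon_n/4$. Choose an $\varepsilon_n$-chain $b_0,\dots,b_r$ in $A_n$ that visits every point of $A_n$ and ends at $p(a)$. By repeating the last term, we may take $r\ge1$ independent of $a$.

Choose $s\ge r$ with $2^{r-s}\operatorname{diam}C\le\varepsilon_n/2$, and put $b_j=p(a)$ for $r\le j\le s$. With exponents denoting repetition, let
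$$\tau_n(a)=b_s^{\,2^{s-1}}\cdots b_2^{\,2}\,b_1\,b_0\,b_0\,b_1\,b_2^{\,2}\cdots b_s^{\,2^{s-1}}.$$
This word has length $q_n=2^{s+1}\geq4$. Its step function is, up to translation and values at the integers, the function $u$ of Lemma 1.

Property (W1) is clear. The proportion of letters different from $p(a)$ is at most $2^{r-s}$, so the average in (W2) is at most $\varepsilon_n/2+\varepsilon_n/4$.

If $|a-a'|\le\varepsilon_{n+1}=\varepsilon_n/2$, then $|p(a)-p(a')|\le\varepsilon_n$. So the concatenation is an $\varepsilon_n$-chain. For an interval inside one of the two words, Lemma 1 gives the bound in (W3). An interval crossing the junction splits into two intervals, whose means are within $5\varepsilon_n$ of $p(a)$ and $p(a')$ respectively. Both means are within $6\varepsilon_n$ of $p(a)\in C$, and so is any convex combination of them. $\square$

### 2.3. The minimal system

Put $L_0=1$ and $L_{n+1}=q_nL_n$. Consider points
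$$y=(a_n,t_n)_{n\ge0}\in\prod_{n\ge0}\big(A_n^{\mathbb Z}\times\mathbb Z/L_n\mathbb Z\big).$$
The *$n$-blocks* of $y$ are the integer intervals $[k,k+L_n)$ with $k\equiv t_n\pmod{L_n}$. Let $Y_0$ be the set of points satisfying the following conditions for every $n$.

- The sequence $a_n$ is constant on each $n$-block. We call its value the *label* of the block. Labels of adjacent $n$-blocks differ by at most $\varepsilon_n$.
- Each $(n+1)$-block is a union of $q_n$ consecutive $n$-blocks. If its label is $a$, their labels spell $\tau_n(a)$.

These conditions are closed. They are invariant under the shift homeomorphism $T$, which replaces $a_n(k)$ by $a_n(k+1)$ and $t_n$ by $t_n-1$.

Any finitely many of the conditions can be satisfied. Indeed, take all $t_n=0$, take $a_N$ constant for a large $N$, and define $a_{N-1},\dots,a_0$ by substitution. By (W3), the condition on adjacent labels passes to each lower level. By compactness, $Y_0\ne\emptyset$.

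Let $Y$ be any minimal subset of $Y_0$. Define continuous functions $\alpha_n:Y\to A_n$ by $\alpha_n(y)=a_n(0)$.

### 2.4. The function $\phi$

Let $\bar\tau_n(a)$ be the mean of the letters of $\tau_n(a)$. It need not equal $a$, and we correct for this with a series. Put
$$\gamma_n=\alpha_{n+1}-\bar\tau_n(\alpha_{n+1}),\qquad \phi=\alpha_0+\sum_{n\ge0}\gamma_n.$$
By (W2), $|\gamma_n|\le\varepsilon_n$. So $\phi$ is continuous and $|\phi-\alpha_0|\le\delta$. This proves (1).

**Lemma 3.** *If $m\ge L_N$, then $|\phi^{(m)}-\alpha_N^{(m)}|\le18\,\varepsilon_Nm$ on $Y$.*

*Proof.* Put $\beta_n=\alpha_n-\bar\tau_n(\alpha_{n+1})$. Since $\gamma_n-\beta_n=\alpha_{n+1}-\alpha_n$,
$$\phi-\alpha_N=\sum_{n<N}\beta_n+\sum_{n\ge N}\gamma_n.$$
The second sum has norm at most $2\varepsilon_N$.

If $B$ is an $(n+1)$-block of $y$, then by the definition of $\bar\tau_n$ and by (W2),
$$\sum_{i\in B}\beta_n(T^iy)=0,\qquad\sum_{i\in B}|\beta_n(T^iy)|\le2\varepsilon_nL_{n+1}.$$
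An integer interval consists of complete $(n+1)$-blocks and at most two partial ones. Hence $|\beta_n^{(m)}|\le4\varepsilon_nL_{n+1}$ for every $m$. Since all $q_n\ge4$,
$$\sum_{n<N}4\varepsilon_nL_{n+1}\le4\varepsilon_NL_N\sum_{n<N}2^{N-n}4^{\,n+1-N}\le16\,\varepsilon_NL_N.$$
The lemma follows. $\square$

**All long averages are near $C$.** Let $L_N\le m<L_{N+1}$ and $y\in Y$. The interval $[0,m)$ lies in the union of two adjacent $(N+1)$-blocks, with labels $a$ and $a'$, say. Thus $\alpha_N^{(m)}(y)/m$ is the mean of the step function of $\tau_N(a)\tau_N(a')$ over an interval of length $m/L_N$. By (W3) and Lemma 3,
$$\operatorname{dist}\big(\phi^{(m)}(y)/m,\ C\big)\le24\,\varepsilon_N.\tag{2.1}$$

**Every point of $C$ is an ergodic average.** Fix $c\in C$, and choose $c_k\in A_k$ with $|c_k-c|\le\varepsilon_k$. By (W1), every point of $Y$ has a $k$-block labelled $c_k$. Shifting, we find $y_k\in Y$ for which $[0,L_k)$ is such a block.

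Let $\nu_k$ be the empirical measure of the orbit segment $y_k,\dots,T^{L_k-1}y_k$. For $n<k$, the interval $[0,L_k)$ is a union of $(n+1)$-blocks, so (W2) gives $\int|\alpha_n-\alpha_{n+1}|\,d\nu_k\le\varepsilon_n$. Therefore
$$\int|\alpha_N-c|\,d\nu_k\le\sum_{n=N}^k\varepsilon_n\le2\varepsilon_N\qquad(N\le k).$$
Any weak limit point $\nu$ of $(\nu_k)$ is invariant and satisfies $\int|\alpha_N-c|\,d\nu\le2\varepsilon_N$ for every $N$. By invariance and Lemma 3,
$$\int\big|\phi^{(m)}/m-c\big|\,d\nu\le20\,\varepsilon_N\qquad(m\ge L_N).$$
So the Birkhoff limit of $\phi$ equals $c$ at $\nu$-almost every point. Almost every ergodic component of $\nu$ therefore gives $\phi$ the integral $c$. This proves (3).

In particular, each $c\in C$ is the limit of $\phi^{(m)}(y)/m$ for some $y$. Applying this to a finite $\varepsilon$-dense subset of $C$ shows that $C$ lies in the $2\varepsilon$-neighbourhood of $\frac1m\phi^{(m)}(Y)$ for all large $m$. Together with (2.1), this proves (2) and completes the proof of Theorem C. $\square$

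## 3. Proof of Proposition D

### 3.1. Results used

**(R1) Rotation vectors of periodic orbits are dense in $U$.** On the torus this follows from Franks' theorem quoted above.

In higher genus it follows from [GGL, Theorem A]. By that theorem, $\rho^{\rm erg}(F)$ is contained in the union of finitely many lines and finitely many sets $\rho_i$ with convex closures. Moreover, if $\rho_i$ spans $H$, then every rational point of $\operatorname{int}\overline{\rho_i}$ is the rotation vector of a periodic orbit. Density follows because proper subspaces and boundaries of closed convex sets are nowhere dense.

**(R2) Nielsen–Thurston classification** [FM, Chapter 13]. Let $Q$ be a nonempty finite $f$-invariant set. Then $f$ is isotopic relative to $Q$ to a homeomorphism $g$ that has finite order, is reducible, or is pseudo-Anosov relative to $Q$. *Reducible* means that $g$ permutes a nonempty finite family of disjoint simple closed curves in $S\setminus Q$, none of which bounds a disc containing at most one point of $Q$. In the pseudo-Anosov case, one-pronged singularities can occur only at points of $Q$.

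**(R3) Markov coding** [FLP, Exposés 9–10]. A pseudo-Anosov homeomorphism of a closed surface is a topological factor of an irreducible subshift of finite type.

**(R4) Handel's global shadowing theorem** [Ha]. Let $g'$ be a pseudo-Anosov homeomorphism of a closed hyperbolic surface $\Sigma$, and let $f'$ be a homeomorphism isotopic to $g'$. Let $\tilde g,\tilde f$ be lifts to the universal cover $\tilde\Sigma$ that are joined by a lift of the isotopy. For every $z\in\tilde\Sigma$ there is $z'\in\tilde\Sigma$ with
$$\sup_{n\in\mathbb Z}\operatorname{dist}(\tilde g^nz,\tilde f^nz')<\infty.$$

**(R5) Brouwer's theorem.** An orientation-preserving homeomorphism of the plane that has a periodic point has a fixed point.

### 3.2. A pseudo-Anosov model

By (R1) and compactness, there is a finite set $P$ of rotation vectors of periodic orbits with $K\subset\operatorname{int}\operatorname{conv}P$. By adding $2d+1$ such vectors in general position, we ensure that $P$ is not contained in the union of two affine hyperplanes.

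For each $v\in P$, choose a periodic orbit $Q_v$ of *least period* among those with rotation vector $v$. Put $Q=\bigcup_{v\in P}Q_v$, and let $g$ be given by (R2).

Lifting the isotopy from $f$ to $g$, starting at $F$, gives a lift $G$ of $g$ to $\hat S$. It commutes with $\Lambda$ and agrees with $F$ on $\pi^{-1}(Q)$. Let $E$ be the displacement of $G$. Its Birkhoff sums $E^{(n)}$ are taken along $g$.

**Lemma 4.** *The map $g$ is pseudo-Anosov relative to $Q$.*

*Proof.* Suppose first that some power $g^N$ preserves a simple closed curve $\gamma\subset S\setminus Q$ that is not contractible in $S$. This includes the case where $g$ has finite order. We may assume that $g^N$ fixes $Q$ pointwise.

Let $W$ be a component of $S\setminus\gamma$ that meets $Q$, so that $g^N(W)=W$. Let $x\in Q_v$ and $x'\in Q_{v'}$ lie in $W$, and join them by a path $\eta$ in $W$. The map $G^N$ translates lifts of $x$ by $Nv$ and lifts of $x'$ by $Nv'$. So the loop in $W$ formed by $g^N(\eta)$ and the reverse of $\eta$ has homology class $N(v'-v)$. Thus $v'-v$ lies in the image of $H_1(W;\mathbb R)\to H$.

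This image is a proper subspace. If $\gamma$ is nonseparating, its elements have zero intersection number with $[\gamma]\neq0$. If $\gamma$ is separating, the other side has positive genus. Since $S\setminus\gamma$ has at most two components, $P$ lies in the union of two affine hyperplanes. This is a contradiction.

It remains to exclude a reducing family all of whose curves are contractible in $S$. Since $S$ is not a sphere, each such curve bounds a unique closed disc, and any two of these discs are nested or disjoint. The maximal discs are therefore disjoint and are permuted by $g$. Let $\Delta$ be one of them, and let $j$ be its least period.

Let $\check f,\check g$ be the lifts of $f,g$ to the universal cover of $S$ given by the isotopies. They cover $F$ and $G$, and they agree over $Q$. For a lift $\check\Delta$ of $\Delta$, there is a deck transformation $\theta$ with $\check g^{\,j}\check\Delta=\theta\check\Delta$. Every point of $Q\cap\Delta$ then has rotation vector $v=[\theta]/j$, so $Q\cap\Delta\subset Q_v$. The $j$ disjoint discs $\Delta,\dots,g^{j-1}\Delta$ each contain at least two points of $Q_v$. Hence $Q_v$ has period at least $2j$.

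On the other hand, the orientation-preserving plane homeomorphism $\theta^{-1}\check f^{\,j}$ permutes the nonempty finite set of lifts of points of $Q$ in $\check\Delta$. By (R5) it has a fixed point. This point projects to a periodic point of $f$ with period at most $j$ and rotation vector $v$, contradicting the choice of $Q_v$. $\square$

### 3.3. Symbolic displacements

**Lemma 5.** *There are an irreducible subshift of finite type $(\Omega,\sigma)$, a locally constant function $w:\Omega\to\Lambda$ and a constant $R_1$ such that:*

(a) *for every $\omega\in\Omega$ there is $x\in S$ with $|D^{(n)}(x)-w^{(n)}(\omega)|\le R_1$ for all $n\ge0$;*

(b) *for every $v\in P$ there is $\omega\in\Omega$ with $w^{(n)}(\omega)/n\to v$.*

*Proof.* **Passing to a closed surface.** Take the finite cover of $S\setminus Q$ corresponding to the kernel of
$$\pi_1(S\setminus Q)\to H_1(S\setminus Q;\mathbb Z/2).$$
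Since $|Q|\ge2$, a small loop about any puncture has image of order two. Filling in the punctures gives a branched cover $b:\Sigma\to S$ with local degree two at every point over $Q$. By the Riemann–Hurwitz formula, $\Sigma$ has genus at least two.

The kernel is a characteristic subgroup, so $g$ lifts to a homeomorphism $g'$ of $\Sigma$. The lifted invariant foliations have no one-pronged singularities, so $g'$ is pseudo-Anosov on the closed surface $\Sigma$. The isotopy from $g$ to $f$ relative to $Q$ lifts to an isotopy from $g'$ to a lift $f'$ of $f$.

**Shadowing.** Take $\tilde g,\tilde f$ as in (R4), and lift the map $\tilde\Sigma\to\Sigma\to S$ to $\Pi:\tilde\Sigma\to\hat S$. Uniqueness of lifts on the connected space $[0,1]\times\tilde\Sigma$, applied to the isotopy, gives a single $w_0\in\Lambda$ with
$$\Pi\tilde g=G\Pi+w_0,\qquad\Pi\tilde f=F\Pi+w_0.$$
Hence, for $z,z'\in\tilde\Sigma$,
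$$D^{(n)}(\pi\Pi z')-E^{(n)}(\pi\Pi z)=\big(J\Pi\tilde f^nz'-J\Pi\tilde g^nz\big)-\big(J\Pi z'-J\Pi z\big).$$
Each deck transformation of $\tilde\Sigma$ changes $J\Pi$ by an additive constant, and $\Sigma$ is compact. So $J\Pi$ sends pairs of points at bounded distance to pairs at bounded distance. By (R4), for every $x\in S$ there is $x'\in S$ such that
$$\sup_{n\ge0}|D^{(n)}(x')-E^{(n)}(x)|<\infty.\tag{3.1}$$

Applying (R3) to $g'$ and composing with $b$ gives a continuous surjection $\chi:\Omega\to S$ with $\chi\sigma=g\chi$, where $\Omega$ is an irreducible subshift of finite type. Choose $\omega^*\in\Omega$ with dense forward orbit. By (3.1) there are $x^*\in S$ and $R_0$ with $|D^{(n)}(x^*)-E^{(n)}(\chi\omega^*)|\le R_0$ for all $n\geq0$. Every pair $(x,\omega)=(f^kx^*,\sigma^k\omega^*)$ with $k\ge0$ then satisfies
$$|D^{(n)}(x)-E^{(n)}(\chi\omega)|\le2R_0\qquad\text{for all }n\ge0.\tag{3.2}$$
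This is a closed condition on $(x,\omega)$. By compactness, every $\omega\in\Omega$ satisfies (3.2) with some $x\in S$.

**A locally constant displacement.** Partition $\Omega$ into finitely many clopen sets whose images under $\chi$ lie in discs of $S$. Lifting on each of them gives a continuous map $\hat\chi:\Omega\to\hat S$ with $\pi\hat\chi=\chi$. Define $w(\omega)\in\Lambda$ by
$$G\hat\chi(\omega)=\hat\chi(\sigma\omega)+w(\omega).$$
Then $w$ is continuous, hence locally constant, and
$$E\circ\chi=w+J\hat\chi\circ\sigma-J\hat\chi.$$
So $E^{(n)}\circ\chi-w^{(n)}$ is uniformly bounded, and (3.2) gives (a). For (b), take any $\omega\in\chi^{-1}(Q_v)$. $\square$

### 3.4. Following a prescribed sequence

After recoding, $\Omega$ is the space of bi-infinite paths in a strongly connected finite directed graph, and $w(\omega)$ is a weight attached to the edge $\omega_0$. Fix a vertex $o$.

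For $v\in P$, take a long initial segment of the path in Lemma 5(b), and close it up by paths of bounded length from and to $o$. This gives a loop $\lambda_v$ at $o$ whose mean weight $u_v$ is as close to $v$ as we wish. We may therefore assume that
$$\operatorname{conv}K\subset\operatorname{int}\operatorname{conv}\{u_v:v\in P\}.$$
Replacing the loops by powers, we may also assume that they have a common length $\ell$.

Choose $r>0$ such that the closed $r$-neighbourhood of $\operatorname{conv}K$ lies in $\operatorname{conv}\{u_v\}$. Then, for every $c\in\operatorname{conv}K$ and $e\in H$, some $v\in P$ satisfies
$$\langle e,u_v-c\rangle\le-r|e|.\tag{3.3}$$
Let $B=\max\{|u_v-c|:v\in P,\ c\in\operatorname{conv}K\}$.

Given a sequence $(v_i)$ in $K$, put
$$c_k=\frac1\ell\sum_{i=k\ell}^{(k+1)\ell-1}v_i\in\operatorname{conv}K.$$
Set $e_0=0$. Given $e_k$, choose $v(k)\in P$ satisfying (3.3) with $e=e_k$ and $c=c_k$, and set $e_{k+1}=e_k+u_{v(k)}-c_k$. Then
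$$|e_{k+1}|^2\le|e_k|^2-2r|e_k|+B^2.$$
So $|e_{k+1}|\le|e_k|$ whenever $|e_k|\ge B^2/(2r)$, while always $|e_{k+1}|\le|e_k|+B$. By induction, $|e_k|\le B+B^2/(2r)$ for all $k$.

Let $\omega\in\Omega$ have forward part $\lambda_{v(0)}\lambda_{v(1)}\cdots$. The difference $w^{(n)}(\omega)-\sum_{i<n}v_i$ equals $\ell e_k$ at $n=k\ell$. In the next $\ell$ steps it changes by at most $\ell(\max|w|+\max_{c\in K}|c|)$. It is therefore bounded by a constant independent of $n$ and of the sequence $(v_i)$. Lemma 5(a) completes the proof of Proposition D. $\square$

## 4. Proof of Theorem A

Choose $\delta>0$ such that the closed $2\delta$-neighbourhood $K'$ of $K$ lies in $U$. Let $R$ be the constant of Proposition D for $K'$. Fix a unit vector $e\in H$ and an integer $L$ with $L\delta>2R$. Put
$$N=2L,\qquad h=\frac{\log2}{2N}.$$
These choices do not depend on $C$.

Let $C\subset K$ be a continuum, and let $(Y,T,\phi)$ be given by Theorem C for $C$ and $\delta$. By Grillenberger's theorem [Gr], for every $t\in(0,\log2)$ there is a minimal uniquely ergodic subshift $X_t\subset\{-1,1\}^{\mathbb Z}$ of entropy $t$. Fix $t\in(\frac12\log2,\log2)$. We shall follow the model $\phi$ while recording a sequence of $X_t$ by bounded detours.

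### Construction of the minimal set

Choose $y^*\in Y$ and $\xi^*\in X_t$. For $k\ge0$ define
$$v_{kN+i}=\begin{cases}\phi(T^ky^*)+\delta\,\xi^*_k\,e,&0\le i<L,\\[2pt]\phi(T^ky^*)-\delta\,\xi^*_k\,e,&L\le i<N.\end{cases}$$
These vectors lie in $K'$. Proposition D gives $x^*\in S$ such that
$$\Big|D^{(n)}(f^mx^*)-\sum_{i=m}^{m+n-1}v_i\Big|\le2R\qquad(m,n\ge0).$$

Let $Z$ be a minimal subset of the $\omega$-limit set of $(x^*,y^*,\xi^*)$ under $f^N\times T\times\sigma$. Every $(x,y,\xi)\in Z$ satisfies
$$|D^{(kN)}(x)-N\phi^{(k)}(y)|\le2R\qquad(k\ge0),\tag{4.1}$$
$$|D^{(L)}(x)-D^{(L)}(f^Lx)-2L\delta\,\xi_0\,e|\le4R,\tag{4.2}$$
because these conditions are closed and hold along the forward orbit of $(x^*,y^*,\xi^*)$.

Since $Y$ and $X_t$ are minimal, $Z$ projects onto each of them. Its projection $M_0\subset S$ is a minimal set of $f^N$. Hence
$$M=M_0\cup f(M_0)\cup\dots\cup f^{N-1}(M_0)$$
is a minimal set of $f$.

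### The rotation set

Let $(x,y,\xi)\in Z$, $0\le j<N$ and $k=\lfloor n/N\rfloor$. By (4.1),
$$|D^{(n)}(f^jx)-N\phi^{(k)}(y)|\le2R+3N\max|D|.$$
Every point of $M$ occurs here as $f^jx$, and every point of $Y$ occurs as $y$. So the Hausdorff distance between $\frac1nD^{(n)}(M)$ and $\frac1k\phi^{(k)}(Y)$ tends to zero. By Theorem C(2), $\frac1nD^{(n)}(M)\to C$. In particular $\rho_M(F)=C$, which proves (1).

### Ergodic rotation vectors

Given $c\in C$, take an ergodic measure $\nu$ on $Y$ with $\int\phi\,d\nu=c$. Since $Z\to Y$ is a factor map of compact systems, $\nu$ lifts to an ergodic measure on $Z$. The projection $\mu_0$ of this lift to $M_0$ is ergodic for $f^N$.

Integrating (4.1), dividing by $k$ and letting $k\to\infty$ gives $\int D^{(N)}d\mu_0=Nc$. Thus
$$\mu=\frac1N\sum_{j=0}^{N-1}f^j_*\mu_0$$
is an $f$-ergodic measure on $M$ with $\int D\,d\mu=c$. Since also $\rho^{\rm erg}_M(F)\subset\rho_M(F)=C$, this proves (2).

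### Entropy

Define
$$s(x)=\operatorname{sign}\big\langle D^{(L)}(x)-D^{(L)}(f^Lx),\,e\big\rangle,\qquad\Psi(x)=\big(s(f^{kN}x)\big)_{k\in\mathbb Z}.$$
Since $2L\delta>4R$, inequality (4.2) shows that the inner product does not vanish on $M_0$, and that $\Psi(x)=\xi$ for all $(x,y,\xi)\in Z$. So $\Psi$ restricts to a continuous factor map from $(M_0,f^N)$ onto $(X_t,\sigma)$.

Let $\mu$ be any $f$-invariant measure on $M$. The sets $f^j(M_0)$ are minimal for $f^N$, so any two of them are equal or disjoint, and $f$ permutes them cyclically. The normalised restrictions of $\mu$ to these sets therefore give isomorphic systems for $f^N$. Let $\mu'$ be the normalised restriction to $M_0$. Then $\Psi_*\mu'$ is the unique invariant measure of $X_t$, and
$$N\,h_\mu(f)=h_\mu(f^N)=h_{\mu'}(f^N)\ge t>\tfrac12\log2.$$
This proves (3).

### Counting

The map $\Psi$ does not depend on $t$, and $\Psi(M_0)=X_t$ has entropy $t$. So different values of $t$ give different sets $M_0$. A minimal set of $f$ contains at most $N$ minimal sets of $f^N$. Hence the assignment $t\mapsto M$ is at most $N$-to-one, and we obtain continuum many minimal sets. $\square$

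## 5. The classification on the torus

*Proof of Corollary B.* Theorem A realises every continuum in $\operatorname{int}\rho(F)$. Conversely, let $M$ be minimal. Then $\rho_M(F)$ is a continuum in $\rho(F)$ by [Pa]. Suppose that it contains a point $c\in\partial\rho(F)$.

Choose a nonzero linear form $\psi$ whose maximum on $\rho(F)$ is attained at $c$. A limit of empirical measures gives an invariant measure $\mu$ on $M$ with $\int D\,d\mu=c$. By minimality, $\operatorname{supp}\mu=M$.

We use the following result of Le Calvez and Tal [LT, Proposition E]. If $\operatorname{int}\rho(F)\neq\emptyset$ and an invariant measure $\mu$ satisfies $\psi(\int D\,d\mu)=\max_{\rho(F)}\psi=:a$, then $|\psi(D^{(n)}(x))-na|$ is bounded uniformly in $n\geq1$ and $x\in\operatorname{supp}\mu$.

It follows that $\rho_M(F)\subset\rho(F)\cap\{\psi=a\}$. So $\rho_M(F)$ is a point or segment in $\partial\rho(F)$. $\square$

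**Example.** For $k=1,2$, let
$$F_k(x,y)=\big(x',\ y+\sin^2(k\pi x')\big),\qquad x'=x+\sin^2(k\pi y).$$
These maps lift real-analytic area-preserving diffeomorphisms of the torus. Their displacements lie in $[0,1]^2$, and the four points with $x,y\in\{0,1/(2k)\}$ realise the four vertices. Hence $\rho(F_k)=[0,1]^2$. By Theorem A, every continuum in the open unit square, for instance any pseudo-arc or Sierpiński carpet there, is the rotation set of a minimal set of each map.

The two maps differ on the boundary. For $F_2$, the point $(1/8,0)$ projects to a periodic point with rotation vector $(0,1/2)$.

Suppose that $F_1$ had a minimal set $M$ with rotation set $\{(0,1/2)\}$. An invariant measure on $M$ would give $\sin^2(\pi y)$ the integral zero, so $M$ would lie in the circle $y=0$. Invariance would then force $\sin^2(\pi x)\in\mathbb Z$ on $M$. So $M$ would be a fixed point, whose rotation vector is integral, a contradiction.

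Thus the boundary case excluded from Corollary B depends on the map and not only on its rotation set.
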